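# A Dupire theorem for Asian options

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the surface of arithmetic Asian option prices can be inverted for a volatility that depends on time and on the running average. On a rectangle of maturities and strikes, the pricing map is a local analytic diffeomorphism from $H^s$ to $H^{s+3}$ when the reference model satisfies a Penrose condition, of the kind that governs plasma stability. The condition is necessary. It holds in the Black–Scholes model at every strike and maturity, and it fails for some smooth volatilities. In contrast with the European case, no uniformly elliptic local volatility reproduces a generic smooth surface.

## 1. Introduction

We consider the averaged diffusion
$$dS_t=\sqrt{a(t,A_t)}\,S_t\,dW_t,\qquad dA_t=S_t\,dt,\qquad (S_0,A_0)=(1,0),\tag{1.1}$$
and the problem of recovering $a$ from
$$P_a(t,x):=\mathbb E\big[(x-A_t)^+\big].$$
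With zero interest rates, $P_a(T,TK)/T$ is the price of the Asian put with maturity $T$ and strike $K$. A constant $a$ gives the Black–Scholes model.

**Assumption 1.1.** The function $a$ is bounded and Lipschitz on $\mathbb R^2$, and $\inf a>0$. We call such a coefficient *admissible*. We call it *smooth* if, in addition, it has bounded derivatives of all orders.

Dupire's formula [7] recovers a volatility from European prices because those prices solve a closed forward equation. For Asian options the forward equation involves the joint density $p_a(t,x,v)$ of $(A_t,S_t)$. The Hessian of $P_a$ gives only the first three moments of $p_a$ in $v$, and the moment equations do not close. Nevertheless, we obtain existence, uniqueness and Lipschitz stability for the inverse problem under a sharp condition.

### 1.1. The dispersion function

Put $z=(t,x)$ and $g_a=v^2p_a$. Suppose that $a$ is increased by a function $b$ concentrated near $z$. On small scales the paths of $A$ are almost straight, so one expects the prices to change by $\Psi*b$, where
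$$\Psi(t',x')=\tfrac{t'}2\,g_a(z,x'/t')\,\mathbf 1_{\{t',x'>0\}}.\tag{1.2}$$
The Laplace transform of $\Psi$ is $\mathcal D_{g_a(z)}$, where
$$\mathcal D_g(\zeta):=\int_0^\infty\frac{g(v)\,dv}{(\zeta_1+v\zeta_2)^3},\qquad \zeta\in\mathbb C_+^2:=\{\operatorname{Re}\zeta_1>0,\ \operatorname{Re}\zeta_2>0\}.$$

**Definition 1.2.** A smooth coefficient $a$ is *stable* at $z\in(0,\infty)^2$ if
$$\inf_{\zeta\in\mathbb C_+^2}|\zeta|^3\,|\mathcal D_{g_a(z)}(\zeta)|>0 .$$

Our results, stated precisely in Section 3, are as follows.

- Near a stable model, every sufficiently regular price surface comes from a unique coefficient $a$, and the inversion costs exactly three derivatives. Stability is necessary for this (Theorem 3.1).
- The Black–Scholes model is stable everywhere, but some smooth models are not (Theorem 3.2).
- Generic surfaces, including generic arbitrage-free ones near Black–Scholes, do not come from a uniformly elliptic local volatility $\sigma(t,S_t)$ (Theorem 3.3).

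Two facts drive the proof. First, $t$ and $A_t$ both increase, so the problem is causal in maturity and in strike. Second, moments in $v$ gain one full derivative in $(t,x)$ from a source that is regular in $v$. The intrinsic Hölder theory, in which $\partial_x$ has order three, does not give this gain.

### 1.2. Applications to finance and comparison with the existing literature

Average-price contracts are standard instruments in commodity markets, so it is natural to calibrate a model to them. Most rigorous work concerns the direct problem. Gobet and Miri [8] and Pagliarani, Pascucci and Pignotti [16] expand Asian prices in a given model. The paper [16], our starting point, allows the volatility to depend on the average, in the spirit of Hobson and Rogers [13]. Short-maturity limits under local volatility are obtained in [18, 2].

For the inverse problem, the theorems of Gyöngy [10] and Brunick and Shreve [6] mimic a process that is already given. They do not construct one from Asian prices. A Dupire-type equation for barrier options is derived in [11]. Guo and Loeper [9] fit finitely many path-dependent prices, Asian ones included, by minimizing a cost over martingale models. We know of no earlier well-posedness theorem for a full Asian surface.

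Definition 1.2 is modelled on Penrose's criterion [17]. We take two ideas from the work of Han-Kwan and Rousset [12] on the Vlasov equation: the gain of one derivative for sources that are regular in velocity, and the reading of the Penrose condition as ellipticity with a large parameter. Here the unknown coefficient multiplies a second-order operator, and the gain needs a different proof. That proof uses the scale $|\zeta|^{-1/3}$ familiar from Bouchut's estimates [5]. The stability of Black–Scholes rests on Yor's formula [15] and on Bondesson's theory of hyperbolically completely monotone functions [4].

## 2. Kolmogorov operators and weighted Sobolev spaces

We write $y=\log v$, $w=\cosh y$ and
$$Y=\partial_t+v\partial_x,\qquad L=\tfrac12v^2\partial_v^2=\tfrac12(\partial_y^2-\partial_y),\qquad \mathcal K_a=Y-aL .$$
For integers $j,k$, the space $V^j_k$ has norm $|f|_{j,k}=\|w^kf\|_{H^j(\mathbb R,dy)}$.

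**Lemma 2.1.** *If $a$ is smooth, then $\mathcal K_ag_a=0$ for $t>0$, and $z\mapsto g_a(z,\cdot)$ is a smooth map from $\{t>0\}$ into every $V^j_k$.*

*Proof.* The equation is the forward equation multiplied by $v^2$, and $g_a$ is smooth by Hörmander's theorem [14]. Given $(t_0,x_0,v_0)$, let $\rho=\rho_0e^{-|y_0|}$ with $\rho_0$ small, and substitute
$$t=t_0+\rho^2t',\qquad x=x_0+v_0\rho^2(t'+\rho x'),\qquad v=v_0(1+\rho v').$$
The equation becomes $(\partial_{t'}+v'\partial_{x'})g=\frac12(1+\rho v')^2a\,\partial_{v'}^2g$. On the unit cube its coefficient is bounded below and bounded in $C^\infty$, uniformly in $v_0$. Interior subelliptic estimates therefore bound every derivative at the centre by the $L^1$ norm on the cube. Since $\log S_t$ has Gaussian tails, every derivative of $g_a$ is $O(e^{C|y_0|-cy_0^2})$, locally uniformly in $z$. ∎

Let $\gamma\ge1$. Set $\hat u(\zeta)=\int e^{-\zeta\cdot z}u(z)\,dz$ on $\Gamma_\gamma=\{\operatorname{Re}\zeta_1=\operatorname{Re}\zeta_2=\gamma\}$. The space $H^r_\gamma$ has norm
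$$\|u\|_r^2=\int_{\Gamma_\gamma}|\zeta|^{2r}|\hat u(\zeta)|^2 .$$
Its $V^j_k$-valued version is $E^{r,j}_k$, with norm $\|\cdot\|_{r,j,k}$. We have $\|u\|_{r-\varepsilon}\le\gamma^{-\varepsilon}\|u\|_r$. On the Laplace side, $Y$ is multiplication by $\omega:=\zeta_1+v\zeta_2$.

Let $J$ be the multiplier $|\zeta|$. If $\phi$ is smooth and constant outside a compact set, then
$$\|[J^r,\phi]u\|_0\le C_{\phi,r}\,\gamma^{-1}\|u\|_r,\qquad r\ge0,\tag{2.1}$$
where one of $\phi,u$ may be vector valued. This follows from Young's inequality and
$$\big||\zeta|^r-|\zeta'|^r\big|\le C|\zeta'|^{r-1}(1+|\zeta-\zeta'|)^{r+2}.$$
For $r=\frac12$, estimate (2.1) also holds for Lipschitz $\phi$, because the kernel of $(2\gamma^2-\Delta)^{1/4}$ is $O(|z|^{-5/2}e^{-\gamma|z|})$ away from the origin.

**Lemma 2.2.** *Let $a$ be admissible, let $0\le k\le9$, and let $\gamma$ be large in terms of $\sup a$ and $\inf a$.*

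(a) *For $G\in E^{0,-1}_k$, the equation $\mathcal K_af=G$ has a unique solution $f=\mathcal K_a^{-1}G\in E^{0,1}_k$. It satisfies*
$$\|f\|_{0,1,k}^2\le C\operatorname{Re}\langle G,f\rangle_k,\tag{2.2}$$
*where $\langle\cdot,\cdot\rangle_k$ is the pairing of $E^{0,0}_k$.*

(b) *If $f\in E^{0,1}_4$ and $\mathcal K_af=0$ in a quadrant $\{t<t_0,\ x<x_0\}$, then $f=0$ there.*

*Proof.* (a) We have $\operatorname{Re}\omega\ge\gamma$. Since $a$ does not depend on $y$, integration by parts gives
$$-\operatorname{Re}\langle aLf,f\rangle_k\ge c\|f\|_{0,1,k}^2-C\|f\|^2_{0,0,k}.$$
Thus $\mathcal K_a$ is coercive, and Lions' form of the Lax–Milgram lemma gives a solution. To get (2.2) for an arbitrary solution, test with $\hat f$ truncated in $\zeta$ and $y$ and remove the truncation. Uniqueness follows.

(b) Let $\chi=\chi_1(t)\chi_2(x)$ be a cutoff supported in the quadrant, with $\chi_1,\chi_2$ nonnegative and nonincreasing. Then $\mathcal K_a(\chi f)=(Y\chi)f$ and $Y\chi\le0$. So (2.2) with $k=0$ gives $\chi f=0$. ∎

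A closed set $U\subset\mathbb R^2$ is a *future set* if $U+[0,\infty)^2=U$. We write $H^r_\gamma(U)$ for the elements of $H^r_\gamma$ supported in $U$. An operator is *causal* if it preserves support in every future set. By (b), $\mathcal K_a^{-1}$ is causal.

A *profile* is a smooth map $g:\mathbb R^2\to V^3_9$ that is constant outside a compact set. Put
$$m_j(f)=\int_0^\infty v^{j-2}f\,dv,\qquad Mf=(m_0(f),m_2(f)).$$
Given a profile $g$, we define the causal operator
$$\Lambda_{a,g}b:=\partial_x^{-2}m_0(f),\qquad f=\mathcal K_a^{-1}(b\,Lg).$$
Integrating $Yf=L(af+bg)$ against $v^{-2}dv$ and $v^{-1}dv$ gives $\partial_tm_0+\partial_xm_1=\partial_tm_1+\partial_xm_2=0$. Hence
$$Mf=(\partial_x^2,\partial_t^2)\Lambda_{a,g}b,\qquad \|\Lambda_{a,g}b\|_{s+3}\simeq\|Mf\|_{s+1}.\tag{2.3}$$

## 3. Calibration and stability bounds

Let $R=[t_1,t_2]\times[x_1,x_2]\subset(0,\infty)^2$, and put
$$R^-=\{t<t_2,\ x<x_2\},\qquad R^+=\{t\ge t_1,\ x\ge x_1\}.$$
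For $s\in\mathbb N_0$, let $H^s_R$ be the space of functions in $H^s(R^-)$ that vanish outside $R$. Nothing is imposed on the sides $t=t_2$ and $x=x_2$. We set $H_R^\infty=\bigcap_sH^s_R$.

Since $A$ is increasing, the prices in $R^-$ depend only on the values of $a$ in $R^-$. So for a smooth reference coefficient $\bar a$ and $s\ge3$, the map
$$\Phi(b):=(P_{\bar a+b}-P_{\bar a})|_{R^-}$$
is well defined for small $b\in H^s_R$.

**Theorem 3.1.** *Let $\bar a$ be smooth and let $s\ge3$ be an integer.*

(i) *If $\bar a$ is stable on $R$, then $\Phi$ is a real-analytic diffeomorphism between neighbourhoods of $0$ in $H^s_R$ and in $H^{s+3}_R$. The neighbourhoods can be chosen so that $\Phi(b)\in H_R^\infty$ implies $b\in H_R^\infty$.*

(ii) *If $\bar a$ is stable on $R$, then every admissible $a$ that equals $\bar a$ on $R^-\setminus R$ satisfies*
$$C^{-1}\|a-\bar a\|_{L^2(R)}\le\|P_a-P_{\bar a}\|_{H^3(R)}\le C\|a-\bar a\|_{L^2(R)} .$$
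*The constant depends only on $\bar a$, on $R$, and on the bounds and Lipschitz constant of $a$. No smallness of $a-\bar a$ and no stability of $a$ are assumed.*

(iii) *Conversely, if $\|b\|_{H^s_R}\le C\|\Phi(b)\|_{H^{s+3}_R}$ for all small $b\in H^s_R$, then $\bar a$ is stable at $(t_2,x_2)$.*

Thus calibration is well posed on all rectangles in an open set if and only if $\bar a$ is stable on that set.

**Theorem 3.2.** *Every constant coefficient is stable at every point of $(0,\infty)^2$. There is a smooth coefficient that is not stable at $(2,3)$.*

In particular, fix any compact set of positive maturities and strikes. Every smooth surface that is $C^6$-close to a Black–Scholes surface near this set is matched exactly on it by a smooth model (1.1). To see this, cut off the difference and apply Theorem 3.1(i) with $s=3$.

**Theorem 3.3.** *Let $dS_t=\sigma(t,S_t)S_t\,dW_t$ and $S_0=1$, where $\sigma$ is Borel and $\mu^{-1}\le\sigma\le\mu$. For all $T>0$ and $n\in\mathbb N$,*
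$$|\mathbb E\,e^{i\xi A_T}|\le C(n,\mu,T)\,|\xi|^{-n}.$$
*Consequently, the set of $\varphi\in H_R^\infty$ for which $P_{\bar a}+\varphi$ agrees on $R$ with the prices of some such model, for some $\mu$, is meagre in $H^\infty_R$.*

Large data can be calibrated forward in maturity. Put $R_t=[t_1,t]\times[x_1,x_2]$.

**Corollary 3.4.** *Let $\bar a$ be smooth and stable on $\{t_1\}\times[x_1,x_2]$, and let $\varphi\in H^\infty_R$ be arbitrary. Consider the $t\in(t_1,t_2]$ for which some smooth $a$, stable on $R_t$, satisfies*
$$a=\bar a\ \text{ on }R_t^-\setminus R_t,\qquad P_a=P_{\bar a}+\varphi\ \text{ on }R_t.$$
*These $t$ form a nonempty, relatively open interval with left endpoint $t_1$. On $R_t$, the coefficient $a$ is the only admissible solution.*

**Remark 3.5.** In these statements the coefficient is prescribed for $t<t_1$ and for $x<x_1$. The numbers $t_1,x_1$ may be arbitrarily small, but the constants depend on them, and we do not treat rectangles that touch the axes. Theorem 3.3 concerns existence only. It leaves open whether Asian prices determine a local volatility when one exists.

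### 3.1. Proof of Theorem 3.1

Choose a rectangle $R'\subset(0,\infty)^2$ containing $R$ in its interior, and a function $\chi_0\in C_c^\infty(R';[0,1])$ equal to $1$ near $R$. With $z_*$ the centre of $R$, set
$$\pi_\vartheta(z)=z_*+\vartheta\chi_0(z)(z-z_*),\quad 0\le\vartheta\le1,\qquad \pi=\pi_1.$$
These maps take values in $R'$, and $\pi$ is the identity near $R$.

By Lemma 2.1 and (B.1) below, the infimum in Definition 1.2 is continuous in $z$. So stability is an open condition. When $\bar a$ is stable on $R$, we choose $R'$ so that the infimum has a positive lower bound on $R'$.

The proof relies on two propositions, proved in Appendices A and B. In both, $a$ is admissible and constant outside a compact set.

**Proposition 3.6.** *Let $4\le k\le7$. Suppose that $r=\frac12$, or that $a$ is smooth and $r\ge\frac12$. For large $\gamma$, the function $f=\mathcal K_a^{-1}(h+G)$ satisfies*
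$$\|f\|_{r,1,k}+\|Mf\|_{r+1/2}\le C\big(\|h\|_{r-1/2,1,k+2}+\|G\|_{r,-1,k}\big),$$
*where $C$ depends only on $\sup a$ and $\inf a$.*

**Proposition 3.7.** *Let $\bar a$ be stable on $R'$ and let $g=g_{\bar a}\circ\pi$. Suppose that $s=0$, or that $a$ is smooth and $s\in\mathbb N$. For large $\gamma$ and every future set $U$, the operator $\Lambda_{a,g}:H^s_\gamma(U)\to H^{s+3}_\gamma(U)$ is an isomorphism. For $s=0$, the bounds depend on $a$ only through $\sup a$, $\inf a$, its Lipschitz constant and the compact set.*

Higher-order reflection and a cutoff give an extension operator $\mathcal E:H^s_R\to H^s(\mathbb R^2)$ whose values are supported in a compact subset of $R^+$. Hence
$$H^s_R=H^s_\gamma(R^+)\big/H^s_\gamma(R^+\setminus R^-).$$
Both sets here are future sets. Under the hypotheses of Proposition 3.7, $\Lambda_{a,g}$ therefore induces an isomorphism $H^s_R\to H^{s+3}_R$.

*Step 1: an exact representation.* Let $a$ be admissible and equal to $\bar a$ on $R^-\setminus R$. Let a coefficient $\tilde a$, a profile $\tilde g$ and a function $\tilde b\in H^0_\gamma(R^+)$ agree on $R$ with $a$, $g_{\bar a}$ and $a-\bar a$ respectively. We claim that
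$$P_a-P_{\bar a}=\Lambda_{\tilde a,\tilde g}\tilde b\quad\text{on }R^-.\tag{3.1}$$
By Lemma 2.2(b), the right side does not depend on the chosen extensions. Changing $a$ outside $R^-$, we may assume that $a-\bar a$ has compact support in $R^+$.

Suppose first that $a$ is smooth. The two processes coincide until $(t,A_t)$ enters $R^+$, which it never leaves. So $f=g_a-g_{\bar a}$ is supported in $R^+$. It solves $\mathcal K_af=(a-\bar a)Lg_{\bar a}$. By Lemmas 2.1 and 2.2(b), it equals $\mathcal K_{\tilde a}^{-1}(\tilde bL\tilde g)$ in $R^-$. Since $\partial_x^2(P_a-P_{\bar a})=m_0(f)$, we obtain (3.1).

In general, approximate $a-\bar a$ uniformly by smooth functions supported in $R^+$. The left side of (3.1) converges by stability of (1.1). The right side converges by Lemma 2.2(a) and the resolvent identity.

*Step 2: proof of* (ii). Apply (3.1) with $\tilde a=a\circ\pi$ and $\tilde g=g_{\bar a}\circ\pi$. Then use Proposition 3.7 with $s=0$.

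*Step 3: analyticity.* This step does not use stability. Put $\tilde a=\bar a\circ\pi$, fix a large $\gamma$, and let
$$Z=E^{s+1/2,-1}_4\cap E^{3,-1}_7\cap E^{2,1}_6 .$$
Let $c\in H^s(\mathbb R^2)$ and $u\in Z$. In the convolution that represents $\widehat{cu}$, separate the region where $c$ has the larger frequency from its complement. Young's inequality gives $cu=h+G$ with
$$\|h\|_{s,1,6}\le C\|c\|_{H^s}\|u\|_{2,1,6},\qquad \|G\|_{s+1/2,-1,4}\le C\|c\|_{H^s}\|u\|_{s+1/2,-1,4}.$$
Since $s\ge3$, multiplication by $c$ is also bounded on $E^{3,-1}_7$ and on $E^{2,1}_6$.

By Proposition 3.6, $f=\mathcal K_{\tilde a}^{-1}(cu)$ lies in $E^{s+1/2,1}_4\cap E^{3,1}_7$, and $Mf\in H^{s+1}_\gamma$. The equation then gives $Lf=(Yf-cu)/\tilde a\in E^{2,1}_6$. So
$$B_1(c,u)=L\mathcal K_{\tilde a}^{-1}(cu)\in Z,\qquad B_2(c,u)=M\mathcal K_{\tilde a}^{-1}(cu)\in H^{s+1}_\gamma$$
are bounded bilinear maps on $H^s(\mathbb R^2)\times Z$. For small $c$ and any $d\in H^s(\mathbb R^2)$, it follows that
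$$M\mathcal K_{\tilde a+c}^{-1}(du)=B_2(d,u)+B_2\Big(c,\big(1-B_1(c,\cdot)\big)^{-1}B_1(d,u)\Big).\tag{3.2}$$
This is analytic in $(c,d,u)$.

Take $c=d=\mathcal Eb$ and $u=L(\chi_0g_{\bar a})$. By (3.1) and (2.3), $\Phi$ is analytic from a neighbourhood of $0$ in $H^s_R$ to $H^{s+3}_R$. Its derivative at $0$ is induced by $\Lambda_{\tilde a,\,g_{\bar a}\circ\pi}$.

*Step 4: proof of* (i). By Proposition 3.7, $\Phi'(0)$ is an isomorphism, so the inverse function theorem applies.

For regularity we use Angenent's parameter trick [1]. For $e\in[0,\infty)^2$, the translation $\tau_eb=b(\cdot-e)$ acts on $H^s_R$. Define $\Phi_e(b)$ from (3.2) with
$$c=\tau_e\tilde a-\tilde a+\mathcal Eb,\qquad d=\mathcal Eb,\qquad u=\tau_eL(\chi_0g_{\bar a}).$$
This is smooth in $(e,b)$ near $(0,0)$. By causality, $\Phi_e(\tau_eb)=\tau_e\Phi(b)$. If $\Phi(b)\in H_R^\infty$, the implicit function theorem shows that $e\mapsto\tau_eb\in H^s_R$ is smooth up to $e=0$. Thus all derivatives of $b$ lie in $H^s_R$.

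*Step 5: proof of* (iii). Put $a=\bar a\circ\pi$, $g=g_{\bar a}\circ\pi$ and $\Lambda=\Lambda_{a,g}$. By Step 3, the hypothesis gives
$$\|b\|_{H^s(R^-)}\le C\|\Lambda b\|_{H^{s+3}(R^-)}\tag{3.3}$$
for all $b\in C_c^\infty$ supported in $R^+$. The constant does not depend on $\gamma$, because $\Lambda b=\Phi'(0)b$ on $R^-$.

Translate $(t_2,x_2)$ to the origin, and let $a_0,g_0$ be the values of $a,g$ there. For $\beta\in C_c^\infty(\mathbb R^2)$ put $b=\beta(\gamma\,\cdot)$, so that $\|b\|_s=C_\beta\gamma^{s-1}$. Set
$$f=\mathcal K_a^{-1}(bLg),\qquad f_0=\mathcal K_{a_0}^{-1}(bLg_0).$$
Choose a cutoff $\chi$, equal to $1$ near $0$, on whose support $|a-a_0|+|g-g_0|_{3,9}\le\varepsilon$. For large $\gamma$,
$$\mathcal K_a(f-\chi f_0)=\chi b\,L(g-g_0)-(Y\chi)f_0+(a-a_0)\chi Lf_0,$$
$$\mathcal K_{a_0}\big((1-\chi)f_0\big)=-(Y\chi)f_0 .$$
Proposition 3.6 with $k=7$ gives $\|(Y\chi)f_0\|_{s,1,6}\le C_\varepsilon\gamma^{-1/2}\|b\|_s$. With $k=4$ and (2.1), it then gives
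$$\|M(f-f_0)\|_{s+1}\le(C\varepsilon+C_\varepsilon\gamma^{-1/2})\|b\|_s.$$
By (2.3) and Lemma B.1, $\|\Lambda b-\Psi*b\|_{s+3}=o(\gamma^{s-1})$ as $\gamma\to\infty$, where $\Psi$ is the kernel (1.2) built from $g_0$.

The weight $e^{-\gamma(t+x)}$ is at least $1$ on $R^-=(-\infty,0)^2$. So, after rescaling, (3.3) yields
$$\|\nabla^s\beta\|_{L^2(R^-)}\le C\|\nabla^{s+3}(\Psi*\beta)\|_{L^2(R^-)}.$$
The kernel $\Psi$ is supported in the positive quadrant and grows at most linearly. By truncation, the inequality therefore extends to $\beta=e^{\zeta\cdot z}$ with $\zeta\in\mathbb C_+^2$. For this function $\Psi*\beta=\mathcal D_{g_0}(\zeta)\beta$, and we conclude that $1\le C|\zeta|^3|\mathcal D_{g_0}(\zeta)|$. ∎

*Proof of Corollary 3.4.* By openness of stability, $\bar a$ is stable on $R_t$ for $t$ near $t_1$. The function $\varphi$ vanishes to infinite order at $t=t_1$, so cutting it off to a thin layer makes it small in $H^6$. Theorem 3.1(i) gives a smooth solution $a$ in a thinner layer. Since $g_a=g_{\bar a}$ at $t=t_1$, this solution is stable in a still thinner one.

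The same argument, started from a time $t$ already reached and with $a$ as reference, proves that the interval is open. Uniqueness follows from Theorem 3.1(ii) with $a$ as reference. ∎

### 3.2. Proof of Theorem 3.2

A function $F\ge0$ on $(0,\infty)$ is *hyperbolically completely monotone* (HCM) if, for each $u>0$, the product $F(uv)F(u/v)$ is a completely monotone function of $v+1/v$. We use the following facts from [4, Chapter 5]; see also [3, Section 2].

- **(H1)** Powers, $e^{-cv}$, $(1+v)^{-3}$ and lognormal densities are HCM. The class is closed under dilations, products and pointwise limits. Its nonzero members are strictly positive.
- **(H2)** If $F_1,F_2$ are integrable and HCM, then $q\mapsto\int F_1(v)F_2(q/v)\,dv/v$ is HCM.
- **(H3)** Every HCM function is a pointwise limit of functions $F_n(v)=Cv^\beta\prod_i(1+c_iv)^{-\gamma_i}$, with $\beta\in\mathbb R$ and $c_i,\gamma_i>0$.

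The functions in (H3) satisfy $|1/F_n(q)|\le1/F_n(|q|)$ on $\mathbb C\setminus(-\infty,0]$. Also, $\log F_n(e^y)$ is concave, so convergence to a positive limit is locally uniform on $(0,\infty)$. By Vitali's theorem, a nonzero HCM function $F$ that is holomorphic in this cut plane satisfies
$$|F(q)|\ge F(|q|).\tag{3.4}$$

*The Black–Scholes model.* Let $B$ be a Brownian motion. Yor's formula [15, Theorem 4.1] states that $\big(\int_0^\tau e^{2(B_u+\nu u)}du,\ B_\tau+\nu\tau\big)$ has density
$$(u,y)\mapsto e^{\nu y-\nu^2\tau/2}\,u^{-1}\exp\Big(-\frac{1+e^{2y}}{2u}\Big)\theta(e^y/u,\tau).$$
The Hartman–Watson function $\theta(\cdot,\tau)$ is bounded and continuous by [15, (2.9)]. For constant $a$, taking $\nu=-1$ and $\tau=at/4$ gives
$$p_a(t,x,v)=C(t,x)\,v^{-3/2}\exp\Big(-\frac{2v}{ax}\Big)\,\theta\Big(\frac{4\sqrt v}{ax},\frac{at}4\Big).\tag{3.5}$$

We claim that $\theta(r,\tau)$ is HCM as a function of $r^2$. Let $k_\lambda$ be the density of the measure
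$$\mathbb E\Big[\exp\Big(-\tfrac{\lambda^2}2\int_0^\tau e^{2B_u}du\Big);\ B_\tau\in dy\Big].$$
Replace the time integral by a Riemann sum. The resulting density is obtained from a Gaussian by alternately multiplying by $\exp(-ce^{2y})$ and convolving with a Gaussian. By (H1) and (H2), it is HCM in the variable $e^{2y}$. These densities converge pointwise to $k_\lambda$, as one sees by conditioning on $B_\tau$. So $k_\lambda$ is HCM in $e^{2y}$.

By Yor's formula with $\nu=0$ and $u=\rho/\lambda$,
$$k_\lambda\big(\log(r/\lambda)\big)=\int_0^\infty e^{-\frac\lambda2(\rho+1/\rho)}\,e^{-r^2/(2\lambda\rho)}\,\theta(r/\rho,\tau)\,\frac{d\rho}\rho .$$
As $\lambda\to\infty$, the normalized measures $e^{-\frac\lambda2(\rho+1/\rho)}d\rho/\rho$ concentrate at $\rho=1$. Hence $\theta(r,\tau)$ is a pointwise limit of functions that are HCM in $r^2$, which proves the claim.

By (3.5), $p_a(z,\cdot)$ is HCM. By (H2), so is
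$$F(q):=\int_0^\infty\frac{g_a(z,v)}{(q+v)^3}\,dv=\int_0^\infty p_a(z,v)\,(1+q/v)^{-3}\,\frac{dv}v .\tag{3.6}$$
Since $\mathcal D_{g_a(z)}(\zeta)=\zeta_2^{-3}F(\zeta_1/\zeta_2)$, inequality (3.4) gives
$$|\mathcal D_{g_a(z)}(\zeta)|\ge\int_0^\infty\frac{g_a(z,v)\,dv}{(|\zeta_1|+v|\zeta_2|)^3}\ge|\zeta|^{-3}\int_0^\infty\frac{g_a(z,v)}{(1+v)^3}\,dv .$$
This proves stability.

*An unstable model.* We produce two narrow streams in the variable $v$. Let
$$a_\varepsilon(t,x)=\alpha_\varepsilon(t)+\ell(x)\varrho_\varepsilon(t-1).$$
Here $\varrho_\varepsilon$ is a mollifier supported in $(0,\varepsilon)$, and $\ell\ge0$ belongs to $C_c^\infty$. The function $\alpha_\varepsilon$ is smooth, equals $1$ for $t\le1$, and satisfies $\int_1^2\alpha_\varepsilon\le\varepsilon$.

Let $g_1$ denote $g_a$ for $a\equiv1$. By Lemma 2.1 and Itô's formula, $g_{a_\varepsilon}(2,3,v)=\mathbb E\,g_1(1,X_1,V_1)$, where
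$$dX_u=-V_u\,du,\qquad dV_u=\sqrt{a_\varepsilon(2-u,X_u)}\,V_u\,dW_u,\qquad (X_0,V_0)=(3,v).$$
As $\varepsilon\to0$, we have $X_u\to3-uv$ uniformly and $\langle\log V\rangle_1\to\ell(3-v)$, both in probability. Therefore, pointwise and boundedly in $v$,
$$g_{a_\varepsilon}(2,3,v)\to\mathbb E\,g_1\big(1,3-v,\,ve^{W_l-l/2}\big),\qquad l=\ell(3-v).$$

Let $I_\delta=[1-\delta,1+\delta]\cup[2-\delta,2+\delta]$. Now keep $\ell(3-v)=0$ on $I_\delta$, and let it tend to infinity elsewhere. Since $g_1\to0$ as $v\to0$, the limit above tends boundedly to $g_1(1,3-v,v)\mathbf 1_{I_\delta}(v)$.

Finally let $\delta\to0$. The corresponding transforms $F$, defined by the first integral in (3.6) and divided by $2\delta$, converge to
$$c_1(q+1)^{-3}+c_2(q+2)^{-3},\qquad c_1,c_2>0.$$
This function has a non-real zero. All three limits are locally uniform in the cut plane. By Hurwitz's theorem, for suitable $\delta,\ell,\varepsilon$ the transform of $g_{a_\varepsilon}(2,3,\cdot)$ has a non-real zero $q$. The dispersion function then vanishes at $\zeta=(q^{1/2},q^{-1/2})\in\mathbb C^2_+$. ∎

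### 3.3. Proof of Theorem 3.3

The equation for $\log S$ is well posed in law, and its solution is strong Markov [19, Exercise 7.3.3]. Let $\xi$ be large, and put
$$\eta=T/\lceil\xi^{3/4}\rceil,\qquad I=[\xi^{-1/10},\xi^{1/10}].$$
Start the process from $S_t=s\in I$, and set $Z=s^{-1}\eta^{-3/2}\int_t^{t+\eta}(S_u-s)\,du$. Then $\mathbb E|Z|^3\le C$. We claim that
$$\mathbb E\operatorname{Var}(Z\mid S_{t+\eta})\ge c(\mu)>0.\tag{3.7}$$

Run two independent copies $S,S'$, and put $X_u=(S_{t+\eta u}-S'_{t+\eta u})/(s\sqrt\eta)$. Let $\tau$ be the first zero of $X$ after its first visit to $1$. Couple the copies so that they coincide after $\tau$. On $\{\tau\le1\}$ their terminal values agree, so
$$\mathbb E\operatorname{Var}(Z\mid S_{t+\eta})\ge\tfrac14\,\mathbb E\Big[\Big(\int_0^\tau X_u\,du\Big)^2;\ \tau\le1\Big].$$

For the independent pair, write $X_u=B_{\langle X\rangle_u}$ with $B$ a Brownian motion. Outside an event whose probability tends to zero with $\eta$, we have $\nu^{-1}\le d\langle X\rangle_u/du\le\nu$ on $[0,1]$, where $\nu=8\mu^2$.

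Consider the polygonal path with values $0,2,2,-1$ at times $0,\frac1{3\nu},\frac2{3\nu},\frac1\nu$. With probability at least $c(\mu)>0$, the process $B$ stays within $\delta=1/(6\nu^2)$ of this path. When this happens and the bracket bounds hold, we have $\tau\le1$ and
$$\int_0^\tau X_u\,du\ge\frac1{3\nu^2}-\delta=\delta.$$
This proves (3.7).

Put $\varepsilon=\xi s\eta^{3/2}$, so that $c\,\xi^{-9/40}\le\varepsilon\le C\xi^{-1/40}$. Taylor's formula and (3.7) give
$$\mathbb E\big|\mathbb E[e^{i\varepsilon Z}\mid S_{t+\eta}]\big|\le1-c\varepsilon^2+C\varepsilon^3\le1-c'\xi^{-9/20}.$$
Hence the operator
$$\phi\mapsto\mathbf 1_I(s)\,\mathbb E_{t,s}\Big[e^{i\xi\int_t^{t+\eta}S_udu}\,\phi(S_{t+\eta})\Big]$$
has norm at most $1-c'\xi^{-9/20}$ on bounded functions. Composing $\lceil\xi^{3/4}\rceil$ of these operators, we obtain
$$|\mathbb E\,e^{i\xi A_T}|\le e^{-c'\xi^{3/10}}+\mathbb P(S\text{ leaves }I\text{ before }T)\le Ce^{-c(\log\xi)^2}.$$

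In particular, for each $\mu\in\mathbb N$, the prices at maturity $t_2$ satisfy bounds $|\partial_x^nP|\le C(n,\mu)$ for all $n\ge2$. These bounds define a closed subset of $H_R^\infty$. That subset has empty interior, since a rapid oscillation can be small in finitely many Sobolev norms and still violate a bound of higher order. Taking the union over $\mu$ completes the proof. ∎

## Appendix A. Proof of Proposition 3.6

**Lemma A.1.** *Let $\zeta\in\mathbb C_+^2$ and $N=|\zeta|$. If $\omega f=h+G$ with $f,h\in V^1_0$ and $G\in V^{-1}_0$, then*
$$\Big|\int f\psi\,dy\Big|\le C|\psi|_{1,2}\Big(N^{-1}|h|_{1,0}+N^{-1/2}\big(|f|_{1,0}+|G|_{-1,0}\big)\Big).\tag{A.1}$$
*Moreover,*
$$\Big|\int\omega^{-1}h\psi\,dy\Big|\le CN^{-1}|h|_{1,0}|\psi|_{1,2}.\tag{A.2}$$

*Proof.* Split $\psi$ into pieces supported in $|y-n|\le1$, $n\in\mathbb Z$. Translating by $n$ replaces $\zeta$ with $(\zeta_1,e^n\zeta_2)$, whose modulus is at least $e^{-|n|}N$. The weight $w^2$ makes the resulting series converge. So we may assume that $\psi$ is supported in $1/e\le v\le e$, and work with Sobolev norms in $v$.

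We may also assume $N\ge1$, since otherwise (A.1) is trivial and (A.2) follows by homogeneity. If $|\zeta_1|\ge2e|\zeta_2|$, then $\|\psi/\omega\|_{H^1}\le CN^{-1}\|\psi\|_{H^1}$, and both estimates follow.

Otherwise, $|\zeta_2|\simeq N$ and $\omega=\zeta_2(v-c)$ for some $c\in\mathbb C$. Put $\delta=N^{-1/3}$ and $\varrho(v)=(v-c\mp i\delta)^{-1}$, with the sign chosen so that $|\operatorname{Im}c\pm\delta|\ge\delta$. The Fourier transform of $\varrho$ is bounded by an absolute constant. Thus
$$\|\varrho\|_{H^{-1}}\le C,\qquad \|\varrho^{(j)}\|_{L^2}\le C_j\delta^{-j-1/2}.$$
Since $(v-c)\varrho=1\pm i\delta\varrho$ and $\varrho'=-\varrho^2$, we have the identity
$$1=\omega\kappa+\delta^2\varrho',\qquad \kappa=\zeta_2^{-1}(\varrho\pm i\delta\varrho').$$
The bounds on $\varrho$ give
$$\|\kappa\|_{H^{-1}}\le CN^{-1},\qquad \|\kappa\|_{H^1}+\|\delta^2\varrho'\|_{H^{-1}}\le CN^{-1/2}.$$
Multiply the identity by $f\psi$ and integrate. As $H^1(\mathbb R)$ is an algebra, (A.1) follows. For (A.2), use $\|\varrho\|_{H^{-1}}\le C$ and let $\delta\to0$. ∎

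*Proof of Proposition 3.6.* By density we may assume $h\in E^{r,1}_{k+2}$. By (2.1), the operator $J^r\mathcal K_aJ^{-r}-\mathcal K_a$ has norm $O(\gamma^{-1})$ from $E^{0,1}_k$ to $E^{0,-1}_k$. Lemma 2.2(a) and a Neumann series then show that $F=J^rf$ belongs to $E^{0,1}_k$. It solves
$$\mathcal K_aF=H+G_1,\qquad H=J^rh,\qquad G_1=J^rG+[J^r,a]Lf.$$
Put $\alpha=\|h\|_{r-1/2,1,k+2}$, $\beta=\|G_1\|_{0,-1,k}$ and $X=\|F\|_{0,1,k}$.

For each $\zeta$, apply (A.1) to the identity
$$\omega\,w^k\hat F=w^k\hat H+w^k\big(\hat G_1+\widehat{aLF}\big),$$
with $\psi=w^k\overline{\hat H}$. Integration in $\zeta$ gives
$$|\langle H,F\rangle_k|\le C\alpha(\alpha+X+\beta).$$
By (2.2), $X^2\le C\alpha(\alpha+X+\beta)+C\beta X$, and so $X\le C(\alpha+\beta)$. By (2.1), $\beta\le\|G\|_{r,-1,k}+C_a\gamma^{-1}X$. The last term is absorbed for large $\gamma$.

Finally, apply (A.1) with $\psi=w^{-k}e^{\pm y}$, which belongs to $V^1_2$ because $k\ge4$. This gives $\|MF\|_{1/2}\le C(\alpha+X+\beta)$. ∎

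## Appendix B. Proof of Proposition 3.7

We first treat constant coefficients.

**Lemma B.1.** *For $g_0\in V^3_9$,*
$$|\zeta|^3|\mathcal D_{g_0}(\zeta)|\le C|g_0|_{3,9},\qquad\zeta\in\mathbb C_+^2.\tag{B.1}$$
*For a constant $a_0>0$, the operator $\Lambda_{a_0,g_0}$ is a Fourier multiplier. Its symbol $\lambda$ satisfies*
$$\sup_{\zeta\in\Gamma_\gamma}|\zeta|^3\,|\lambda(\zeta)-\mathcal D_{g_0}(\zeta)|\to0\qquad\text{as }\gamma\to\infty,$$
*uniformly for $(a_0,g_0)$ in compact sets.*

*Proof.* Put $h=Lg_0$, $N=|\zeta|$ and $\mathcal R=(\omega-a_0L)^{-1}$. By (2.3),
$$\zeta_2^2\lambda=\int e^{-y}\,\mathcal Rh\,dy,\qquad \zeta_1^2\lambda=\int e^{y}\,\mathcal Rh\,dy.$$
Two integrations by parts show that $\mathcal D_{g_0}$ satisfies the same identities with $\omega^{-1}$ in place of $\mathcal R$. Hence (A.2) gives (B.1).

The proof of Proposition 3.6, carried out at fixed $\zeta$, gives
$$\Big|\int\psi\,\mathcal R(h+G)\,dy\Big|\le C|\psi|_{1,-2}\big(N^{-1}|h|_{1,6}+N^{-1/2}|G|_{-1,4}\big).\tag{B.2}$$
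By (A.2), (B.2) and density, it suffices to prove that
$$N\int\psi\,(\mathcal Rh-h/\omega)\,dy\to0\qquad\text{for }h,\psi\in C_c^\infty.$$
We may argue along a sequence for which $\gamma\to\infty$, $a_0$ converges, and $\nu:=\zeta/N\to\nu^*$.

If $\nu_2^*=0$, then $|\omega|\ge N/2$ on the support of $h$. Since $\mathcal Rh-h/\omega=\mathcal R\big(a_0L(h/\omega)\big)$, estimate (B.2) shows that the integral is $O(N^{-3/2})$.

If $\nu_2^*\ne0$, let $(S,A)$ solve (1.1) with $a=a_0$. The Feynman–Kac formula gives
$$N\int\psi\,\mathcal Rh\,dy=\int_0^\infty e^{-\nu_1\tau}\,\mathbb E\int_0^\infty\psi(v)\,h(vS_{\tau/N})\,e^{-\nu_2vNA_{\tau/N}}\,\frac{dv}v\,d\tau .$$
After two integrations by parts, the inner integral is at most $C\min\{1,(NA_{\tau/N})^{-2}\}$ in modulus. By Jensen's inequality,
$$\mathbb E\,(NA_{\tau/N})^{-2}\le\tau^{-2}e^{3a_0\tau/N},$$
while $|e^{-\nu_1\tau}|=e^{-\gamma\tau/N}$. Thus the integrand in $\tau$ is dominated by $C\min\{1,\tau^{-2}\}$.

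For fixed $\tau$ we have $S_{\tau/N}\to1$ and $NA_{\tau/N}\to\tau$ in probability. The expression therefore tends to
$$\int_0^\infty e^{-\nu_1^*\tau}\int_0^\infty\psi(v)h(v)\,e^{-\nu_2^*v\tau}\,\frac{dv}v\,d\tau .$$
The same argument with $a_0=0$ shows that $N\int\psi h/\omega\,dy$ has this limit too. ∎

*Proof of Proposition 3.7.* Put $r=s+\frac12$ and $f=\mathcal K_a^{-1}(bLg)$. By Proposition 3.6,
$$\|f\|_{r,1,7}+\|Mf\|_{s+1}\le C\|b\|_s.$$
In view of (2.3), $\Lambda_{a,g}$ is bounded.

We next prove the reverse inequality. Given $\varepsilon>0$, choose finitely many smooth functions $\chi_j$, each constant outside a compact set, with $\sum_j\chi_j^2=1$. We require that
$$|a-a_j|+|g-g_j|_{3,9}\le\varepsilon\quad\text{on }\operatorname{supp}\chi_j,$$
where $(a_j,g_j)$ is a value of $(a,g)$. Then
$$\mathcal K_{a_j}(\chi_jf)=\chi_jb\,Lg_j+h_j+G_j,$$
where
$$h_j=\chi_jb\,L(g-g_j)+(Y\chi_j)f,\qquad G_j=(a-a_j)\chi_jLf .$$
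We have $\|(Y\chi_j)f\|_{s,1,6}\le C_\varepsilon\gamma^{-1/2}\|f\|_{r,1,7}$. Using (2.1) for the other terms, we obtain
$$\sum_j\big(\|h_j\|_{s,1,6}^2+\|G_j\|_{r,-1,4}^2\big)\le(C\varepsilon^2+C_\varepsilon\gamma^{-1})\|b\|_s^2 .$$

By stability and Lemma B.1, the symbols of the operators $\Lambda_{a_j,g_j}$ have modulus at least $c|\zeta|^{-3}$ for large $\gamma$. Here $c>0$ is independent of $j$ and $\varepsilon$. So (2.3) and Proposition 3.6 give
$$\|\chi_jb\|_s\le C\big(\|\chi_jMf\|_{s+1}+\|h_j\|_{s,1,6}+\|G_j\|_{r,-1,4}\big).$$
Square, sum over $j$ and use (2.1). Choosing first $\varepsilon$ small and then $\gamma$ large, we arrive at
$$\|b\|_s\le C\|\Lambda_{a,g}b\|_{s+3}.\tag{B.3}$$

It remains to prove surjectivity on $H^s_\gamma(U)$. For $0\le\vartheta\le1$, let $\Lambda_\vartheta$ be the operator with coefficient $(1-\vartheta)a(z_*)+\vartheta a$ and profile $g_{\bar a}\circ\pi_\vartheta$. These operators are causal and satisfy (B.3) uniformly. They are norm continuous in $\vartheta$, by Proposition 3.6 and the resolvent identity. By the method of continuity, it suffices to invert $\Lambda_0$, which has constant coefficients.

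The function $\mathcal D=\mathcal D_{g_{\bar a}(z_*)}$ is holomorphic on $\mathbb C_+^2$, and $|\mathcal D(\zeta)|\simeq|\zeta|^{-3}$ there. By the Paley–Wiener–Schwartz theorem, the multipliers $\mathcal D$ and $1/\mathcal D$ are convolutions with distributions supported in $[0,\infty)^2$. Both are therefore causal.

By Lemma B.1, for large $\gamma$ the causal operator $\mathcal D^{-1}\Lambda_0$ differs from the identity by at most $\frac12$ in norm. It is thus invertible on $H^s_\gamma(U)$. Hence $\Lambda_0$ maps $H^s_\gamma(U)$ onto $H^{s+3}_\gamma(U)$. ∎
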